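# A necessary and sufficient condition for Gevrey well-posedness of $p$-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Junior, Ascanelli and Cappiello proved a necessary condition for Gevrey well-posedness of $p$-evolution equations on the line. They assume that the imaginary parts of the lower order coefficients are bounded below by positive multiples of powers of $\langle x\rangle$. We remove this assumption and give a condition that is both necessary and sufficient, for every order and in every dimension. The Cauchy problem is well-posed in the Gevrey class of index $\theta$, uniformly in the initial time, if and only if the integrals of the imaginary part of the symbol along the bicharacteristics of its real part are bounded above by $o(|\xi|^{1/\theta})$. The bound $O(\log|\xi|)$ characterizes $H^\infty$ well-posedness in the same way.

## 1. Introduction

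### 1.1. Setting

Let $p\ge2$, $d\ge1$ and $D=-i\partial$. On $[0,T]\times\mathbb R^d$ consider
$$P=D_t+A(t),\qquad A(t)=a(t,x,D_x),\qquad a=h(t,\xi)+q(t,x,\xi),\qquad q=\sum_{|\nu|\le p-1}a_\nu(t,x)\xi^\nu .$$
We make two assumptions.

**(H1)** $h$ is a real homogeneous polynomial of degree $p$ in $\xi$, with coefficients continuous in $t$. There is $c_0>0$ such that for every $\xi\neq0$ some unit vector $e$ satisfies $e\cdot\nabla_\xi h(t,\xi)\ge c_0|\xi|^{p-1}$ for all $t$.

**(H2)** $a_\nu\in C([0,T];\mathcal B^\infty(\mathbb R^d))$, and for some $\theta_0\ge1$,
$$|\partial_x^\gamma a_\nu(t,x)|\le C_0^{|\gamma|+1}|\gamma|!^{\theta_0}\langle x\rangle^{-|\gamma|}.$$

For $d=1$, (H1) says that $h=a_p(t)\xi^p$ with $a_p$ real and nowhere zero. In general it holds if $h$ is elliptic, or if $h=a_p(t)h_0(\xi)$ with such an $a_p$ and with $\nabla h_0\ne0$ off the origin. Hypothesis (H2) imposes no sign and no decay on the coefficients themselves.

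For $\theta_0<\theta<\infty$ put $m(r)=\langle r\rangle^{1/\theta}$, and for $\theta=\infty$ put $m(r)=\log\langle r\rangle$. Let $\mathcal H_\rho$ be the Hilbert space with norm $\|u\|_\rho=\|e^{\rho m(|D|)}u\|$, where $\|\cdot\|$ is the $L^2$ norm.

We say that $W_s(\rho_0,\rho)$ holds if, for each $\phi\in\mathcal H_{\rho_0}$, the problem $Pu=0$, $u(s)=\phi$ has a unique solution $u\in C^1([s,T];\mathcal H_\rho)$, and $\|u(t)\|_\rho\le C\|\phi\|_{\rho_0}$. We write $W(\rho_0,\rho)$ if this holds for all $s\in[0,T)$ with the same $C$.

For $\theta<\infty$, the problem is *well-posed in $\mathcal H^\infty_\theta$* if for every $\rho_0>0$ there is $\rho>0$ such that $W_0(\rho_0,\rho)$ holds. This is the definition in [1]. It is *uniformly well-posed* if the same holds with $W$ in place of $W_0$. Uniform well-posedness in $H^\infty$ means that, for $\theta=\infty$, every $\rho\ge0$ admits a $\rho_0$ with $W(\rho_0,\rho)$.

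### 1.2. Known results

**Theorem A** (Arias Junior, Ascanelli, Cappiello [1]). *Let $d=1$ and $\theta_0=1<\theta<\infty$. Suppose that, for some $c>0$ and $\sigma_j\in[0,1]$,*
$$\operatorname{Im}a_j(t,x)\ge c\langle x\rangle^{-\sigma_j}\qquad(1\le j\le p-1)\tag{1.1}$$
*for all $t$ and all $x$ in a half-line. If the problem is well-posed in $\mathcal H^\infty_\theta$, then*
$$\Xi:=\max_j\{j-(p-1)\sigma_j\}\le1/\theta .$$

The known sufficient conditions are pointwise decay conditions. They are due to Kajitani and Baba [10] for $p=2$, and to the authors of [1] for $p=3$ [2].

For general $p$ and $d=1$, Arias Junior, Ascanelli, Cappiello and Machado [3] assume
$$|\partial_x^k a_j|\le C^{k+1}k!^{\theta_0}\langle x\rangle^{-j\sigma/(p-1)-k}$$
and obtain well-posedness for $\theta_0\le\theta<1/((p-1)(1-\sigma))$. They also remark on the sufficiency counterpart of Theorem A, and they note that results for $d>1$ are limited to $p=2$. For $p=3$ and $d=1$, Arias Junior and Ascanelli [4] allow independent decay rates and a degenerate leading coefficient.

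For $p=2$, a necessary condition in Gevrey classes was proved by Dreher [6]. Integral conditions are known in Sobolev spaces. For $H^\infty$, see Ichinose [9] when $p=2$, and the necessary condition of Ascanelli, Boiti and Zanghirati [5] for general $p$. For $L^2$ on the line, see Mizohata [12], Tarama [14] and Kim [11], who reach order six.

To my knowledge, no characterization of Gevrey well-posedness in the class (H1)–(H2) was known.

### 1.3. New results

Put $H=\operatorname{Re}a$ and $b=\operatorname{Im}a$. A *ray* is a solution of $\dot x=H_\xi$, $\dot\xi=-H_x$, and its *frequency* is $|\xi|$. Rays of initial frequency at least some $\lambda_0$ exist on $[0,T]$ (Lemma 5). Let $\Phi_{t,s}$ be their flow. An *arc* is a ray restricted to an interval $[s,t]$, and its *gain* is
$$G(t,s,z)=\int_s^t b(\tau,\Phi_{\tau,s}z)\,d\tau,\qquad z=(x,\xi).$$
Define
$$\Gamma(\lambda)=\sup\{G(t,s,x,\xi):\ 0\le s\le t\le T,\ x\in\mathbb R^d,\ \lambda_0\le|\xi|\le\lambda\},\qquad 
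\Gamma_\theta=\limsup_{\lambda\to\infty}\frac{\Gamma(\lambda)}{m(\lambda)} .$$

**Theorem 1.** *Assume (H1), (H2) and $\theta_0<\theta\le\infty$. There is a constant $C_*$ such that the following hold for all $\rho_0>0$ and $\rho\ge0$.*

*(a) $W(\rho_0,\rho)$ implies $\Gamma_\theta\le C_*\rho_0$.*

*(b) $W(\rho_0,\rho)$ holds if $\theta<\infty$ and $\rho_0-\rho>C_*\Gamma_\theta$. It also holds if $\theta=\infty$ and $\rho_0-\rho>C_*(\Gamma_\theta+1)$.*

*Consequently,*
$$\text{uniform well-posedness in }\mathcal H^\infty_\theta\iff\Gamma(\lambda)=o(\lambda^{1/\theta}),$$
$$\text{uniform well-posedness in }H^\infty\iff\Gamma(\lambda)=O(\log\lambda).$$
*In the first case the loss $\rho_0-\rho$ can be taken arbitrarily small. If the coefficients do not depend on $t$, the word "uniform" can be omitted.*

For time-dependent coefficients, uniformity cannot be omitted. The operator $D_t+D_x^3+i(t-T/2)D_x^2$ is well-posed from $t=0$, although $\Gamma(\lambda)\asymp\lambda^2$. For the single initial time $0$ we prove the following.

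**Theorem 2.** *Assume (H1), (H2) and $\theta_0<\theta<\infty$. Suppose there are $c,t_0>0$ and points $(x_k,\xi_k)$ with $\lambda_k=|\xi_k|\to\infty$ such that*
$$b(t,x,\xi)\ge c\lambda_k^{1/\theta}\quad\text{for}\quad 0\le t\le t_0,\quad |x-x_k|\le c\lambda_k^{p-1},\quad |\xi-\xi_k|\le c\lambda_k .$$
*Then the problem is not well-posed in $\mathcal H_\theta^\infty$.*

**Corollary 3.** *Assume (H1), (H2) and $\theta_0<\theta<\infty$.*

*(a) If $d=1$ and (1.1) holds, well-posedness in $\mathcal H^\infty_\theta$ implies the strict inequality $\Xi<1/\theta$.*

*(b) In any dimension, the problem is uniformly well-posed in $\mathcal H^\infty_\theta$ if*
$$\sup_t|\operatorname{Im}a_\nu(t,x)|=o\big(|x|^{-(|\nu|-1/\theta)/(p-1)}\big)\quad\text{as }|x|\to\infty,\qquad 1\le|\nu|\le p-1 .$$

*In particular, if $d=1$ and $\operatorname{Im}a_j\asymp\langle x\rangle^{-\sigma_j}$, the problem is well-posed if and only if $\Xi<1/\theta$, whatever the real parts are.*

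Part (a) contains Theorem A and excludes its endpoint. Part (b) gives the converse conjectured in [1], with borderline rates and in all dimensions.

We also obtain a Gevrey version of Ichinose's condition that is necessary and sufficient in every dimension.

**Corollary 4.** *Let $P=D_t-\Delta+\mathbf a(x)\cdot D_x+a_0(x)$ satisfy (H2), and let $\theta_0<\theta<\infty$. The problem is well-posed in $\mathcal H^\infty_\theta$ if and only if*
$$I(r):=\sup_{x\in\mathbb R^d,\ |\omega|=1}\Big|\int_0^r\omega\cdot\operatorname{Im}\mathbf a(x+y\omega)\,dy\Big|=o(r^{1/\theta})\qquad(r\to\infty).$$

**Example.** Theorem 1 detects competition between terms of different orders. Let
$$P=D_t+D_x^4+i\langle x\rangle^{-\sigma}D_x^3-iD_x^2,\qquad \tfrac12<\sigma<1 .$$
Gains are nonpositive for $\xi<0$. For $\xi=\lambda>0$ they equal $\frac14\int(\langle x\rangle^{-\sigma}-\lambda^{-1})\,dx$ over the interval traversed. Hence $\Gamma(\lambda)\asymp\lambda^{(1-\sigma)/\sigma}$, and the problem is well-posed exactly when $\theta<\sigma/(1-\sigma)$. Without the last term the condition is $\theta<1/(3-3\sigma)$, which no $\theta>1$ satisfies if $\sigma\le2/3$.

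**Scope.** We do not treat $\theta=\theta_0$, which is allowed in [3]. Like [1, 3], and unlike [2, 4], we use the factor $\langle x\rangle^{-|\gamma|}$ in (H2).

**Method.** Both directions follow from one construction of exponentially accurate wave packets. It works on arcs along which $\langle x\rangle$ changes by at most a small power of the frequency, and a bounded number of such arcs covers any ray.

Testing along bicharacteristics goes back to [12, 9, 6]. The packets use ideas from Gaussian beams [13] and from the exponentially accurate expansions of Hagedorn and Joye [7]. A one-sided bound on the gain controls its gradient, as in Glaeser's inequality. This is why real rays suffice even when the damping is strong.

## 2. Preliminaries

### 2.1. Conventions

Increasing $\theta_0$ slightly, we assume $1<\theta_0<\theta$. Fix $\kappa>1/\theta$ and $\varepsilon>0$ with $\kappa\theta_0<1-6\varepsilon$. Throughout, $\lambda$ is sufficiently large and $n=\lfloor\lambda^\kappa\rfloor$. Thus
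$$m(\lambda)=o(n),\qquad n^{\theta_0}\le\lambda^{1-6\varepsilon}.$$
Put
$$R(x)=\min(\langle x\rangle,\lambda^{p-1}),\qquad L(x)=R(x)^{1/2}\lambda^{-2\varepsilon},\qquad K(x)=R(x)^{-1/2}\lambda^{1-3\varepsilon}.$$
Then $LK=\lambda^{1-5\varepsilon}\gg n^{\theta_0}$. For $z=(x,\xi)$ let
$$\mathcal N(z)=\{(x',\xi'):\ |x'-x|\le\lambda^{-\varepsilon}R(x),\ |\xi'-\xi|\le\lambda^{1-\varepsilon}\}.$$

We use one more parameter $\delta>0$. We write $X\preceq Y$, or $X=O^*(Y)$, if $|X|\le C\lambda^{C\delta}Y$ with $C$ independent of $\delta$ and $\lambda$. Finitely many exponents $C\delta$ occur, and we fix $\delta$ so that all of them, and $2\delta$, are less than $\varepsilon/4$. Set $J=\lceil4p/\delta\rceil$.

### 2.2. Gevrey estimates

Fix a Gevrey-$\theta_0$ function $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Integration by parts gives
$$|\hat\chi(z)|\le C\exp\big(2|\operatorname{Im}z|-c|z|^{1/\theta_0}\big),\qquad z\in\mathbb C^d.\tag{2.1}$$
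If $|\partial^\gamma f|\le Fr^{-|\gamma|}|\gamma|!^{\theta_0}$ for all $\gamma$, then
$$\|f-\chi(D/B)f\|_\infty\le CF\exp\big(-c(Br)^{1/\theta_0}\big).\tag{2.2}$$
Indeed, for $2k>d$ the inverse Fourier transform of $(1-\chi(\eta))|\eta|^{-2k}$ has $L^1$ norm at most $C^k$. So the left side is at most $(C/B)^{2k}\|\Delta^kf\|_\infty$, and we optimize in $k$.

Let $\pi_k$, $k\in\mathbb Z^d$, be the Fourier projection to $k+[0,1)^d$. Applying (2.2) to the coefficients with $B=|k-l|/4$ gives
$$\|\pi_kA(t)\pi_l\|_{L^2\to L^2}\le C\langle l\rangle^p\exp\big(-c|k-l|^{1/\theta_0}\big).\tag{2.3}$$
We have $|m(|k|)-m(|l|)|\le m(|k-l|)+C$. By Schur's test, $A(t):\mathcal H_\rho\to\mathcal H_{\rho'}$ is bounded and continuous in $t$. Here $\rho'<\rho$ is arbitrary if $\theta<\infty$, and $\rho'=\rho-p$ if $\theta=\infty$.

### 2.3. The adjoint

With $P^*=D_t+A^*$ we have
$$\tfrac{d}{dt}\langle u,v\rangle=i\langle Pu,v\rangle-i\langle u,P^*v\rangle .\tag{2.4}$$
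The time-reversed adjoint is $P^\dagger=D_t-A(T-t)^*$. Its spatial symbol is $-\bar a(T-t,x,\xi)+a^\flat$. Here $a^\flat$ has degree at most $p-2$ in $\xi$, and its coefficients satisfy (H2) with an extra factor $\langle x\rangle^{-1}$.

In Sections 3 and 5 we therefore allow $A=a(t,x,D)+a^\flat(t,x,D)$ with any such $a^\flat$. Rays and gains are always computed from $a$ alone. With this convention, the arcs of $P^\dagger$ are the reversed arcs of $P$, and they have the same gains.

### 2.4. Rays

An arc is *short* if $R(x(t))\le\lambda^{2\delta}R(x(t'))$ for any two of its times $t,t'$. An arc starting at time $s$ is *full* if it ends at the first time when $R(x(t))/R(x(s))$ equals $\lambda^{\delta}$ or $\lambda^{-\delta}$. We call it *rising* or *falling* accordingly. Full arcs are short.

A *chain* is a sequence of full arcs in which each arc starts in $\mathcal N(z)$, where $z$ is the endpoint of the preceding arc.

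**Lemma 5.** *Consider the ray through $z_0=(x_0,\xi_0)$ at time $s$, where $\lambda/2\le|\xi_0|\le2\lambda$.*

*(a) It exists on $[0,T]$, and*
$$|\xi(t)-\xi_0|\le C\log\lambda,\qquad c\lambda^{p-1}\le e\cdot\dot x\le|\dot x|\le C\lambda^{p-1}.\tag{2.5}$$
*The same unit vector $e$ serves for all rays with $\xi=\xi_0+o(\lambda)$.*

*(b) Suppose the arc over $[s,t_1]$ is short, and put $R=R(x_0)$. Then*
$$t_1-s\le\ell:=C\lambda^{2\delta}R\lambda^{1-p}.$$
*Use the coordinates $u=((x-x_0)/R,(\xi-\xi_0)/\lambda)$ in both source and target. For $|u|\le\lambda^{-\varepsilon}$ and $t\in[s,t_1]$, the first and second derivatives of $\Phi_{t,s}$ are $\preceq1$, and those of $G(t,s,\cdot)$ are $\preceq R$.*

*(c) If $2\lambda/3\le|\xi_0|\le3\lambda/2$, every chain starting at $z_0$ has fewer than $J$ arcs. In particular, every arc starting at $z_0$ splits into at most $J$ short arcs.*

*Proof.* (a) As long as $|\xi(t)-\xi_0|\le c\lambda$, the velocity bounds follow from (H1). The substitution $y=e\cdot x(t)$ then gives
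$$\int\lambda^{p-1}\langle x(t)\rangle^{-1}dt\le C\log\lambda.$$
Since $|\dot\xi|\le C\lambda^{p-1}\langle x\rangle^{-1}$, a continuity argument proves (a).

(b) If $\lambda^{2\delta}R\ge\lambda^{p-1}$, the bound on the duration follows from $t_1-s\le T$. Otherwise $|x(t)|\le\lambda^{2\delta}R$ on the arc, and it follows from (2.5).

Put $\omega(t)=\lambda^{p-1}/R(x(t))$. Since $\langle x(t)\rangle\ge\max(|e\cdot x(t)|,\lambda^{-2\delta}R)$, the same substitution gives
$$\int_s^{t_1}\omega\,dt\le C+C\delta\log\lambda.$$
Describe a nearby ray $(x',\xi')$ by $u(t)=\big((x'-x(t))/R(x(t)),(\xi'-\xi(t))/\lambda\big)$. Then $\dot u=F(t,u)$ almost everywhere, with $F(t,0)=0$. By (H2), $|\partial_uF|+|\partial_u^2F|\le C\omega(t)$ for $|u|\le1/4$.

Gronwall's inequality shows that $|u(t)|\preceq\lambda^{-\varepsilon}$, so $u(t)$ stays in this ball. It also bounds the first two derivatives of the flow. Finally, the first two $u$-derivatives of $b$ are $O(\lambda^{p-1})$, and $\ell\lambda^{p-1}\preceq R$.

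(c) One vector $e$ serves for the first $J$ arcs. If an arc rises from $x_1$ to $x_2$, then $\langle x_2\rangle\ge\lambda^\delta\langle x_1\rangle$ and $e\cdot(x_2-x_1)\ge c|x_2-x_1|$. Hence the next starting point $x'$ satisfies $e\cdot x'\ge c'\langle x'\rangle$. On the next arc $|x(t)|\ge e\cdot x(t)\ge c'\langle x'\rangle$, so that arc cannot be falling.

Thus the chain consists of falling arcs followed by rising arcs. Each arc, together with the jump after it, changes $R$ by a factor at least $\lambda^{\delta/2}$. Since $1\le R\le\lambda^{p-1}$, there are at most $2(p-1)/\delta$ arcs of each kind. ∎

## 3. Wave packets on a short arc

An *atom at* $(x_0,\xi_0)$ is a smooth function $\phi$ supported in $|x-x_0|\le L(x_0)$ such that
$$\|(D-\xi_0)^\gamma\phi\|\le K(x_0)^{|\gamma|}\qquad(|\gamma|\le6pn).$$
Since $LK\gg n^{\theta_0}$, a rescaled and modulated Gevrey bump of norm $1$ is an atom.

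**Proposition 6.** *Let $z(t)=(x(t),\xi(t))$, $s\le t\le t_1$, be a short arc starting at $z_0=(x_0,\xi_0)$, with $\lambda/2\le|\xi_0|\le2\lambda$. Write $G(t)=G(t,s,z_0)$. Suppose that for each $t$ there are $N(t)\in[1,2n]$ and a choice of sign such that*
$$\pm\big(G(t,s,z')-G(t)\big)\le N(t)\qquad\text{for all }z'\in\mathcal N(z_0).\tag{3.1}$$
*Then for every atom $\phi$ at $z_0$ there is $v\in C^1([s,t_1];\mathcal S)$, supported in $|x-x(t)|\le CL(x_0)$, such that:*

1. *$\|v(s)-\phi\|_{H^p}\le e^{-n/2}$;*
2. *$\|Pv(t)\|+\|\mathbf 1_{\{|\xi-\xi(t)|>\lambda^{1-\varepsilon}\}}(D)v(t)\|_{H^p}\le e^{G(t)-n/2}$;*
3. *$\|v(t)\|\le C\exp\big(G(t)+\lambda^{-\varepsilon/2}N(t)\big)$;*
4. *if $\|\phi\|=1$, then $\|v(t)\|\ge c\exp\big(G(t)-\lambda^{-\varepsilon/2}N(t)\big)$.*

*Proof.* Let $R,L,K$ denote the values at $x_0$. Put $R_-=\lambda^{-2\delta}R$ and $\Omega=\lambda^{p-1}/R$, so that $\Omega\ell\preceq1$.

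**Step 1: a complex centre.** Define
$$(\alpha(t),\beta(t))=D\Phi_{t,s}(z_0)\,(\partial_\xi G,-\partial_xG)(t,s,z_0).$$
Both components vanish at $t=s$. Since the flow is symplectic,
$$\dot\alpha=H_{\xi x}\alpha+H_{\xi\xi}\beta+b_\xi,\qquad\dot\beta=-H_{xx}\alpha-H_{x\xi}\beta-b_x,\tag{3.2}$$
with coefficients evaluated at $(t,z(t))$.

Let $f(u)$ be $G(t,s,\cdot)$ in the coordinates of Lemma 5(b), and put $\mu=|\alpha|/R+|\beta|/\lambda$. That lemma gives
$$\mu\preceq|\nabla f(0)|/(R\lambda)\preceq\lambda^{-1}.$$
Apply Taylor's formula at distance $r=\lambda^{-\varepsilon}R^{-1/2}$ in the direction of $\pm\nabla f(0)$. By (3.1),
$$|\nabla f(0)|\le N/r+O^*(Rr)\preceq\lambda^\varepsilon NR^{1/2}.$$
Therefore also $\mu\preceq\lambda^{\varepsilon-1}NR^{-1/2}$. The two bounds for $\mu$ give
$$|\beta|\preceq1,\qquad|\alpha|\preceq R/\lambda,\qquad\mu R^{1/2}\le\lambda^{-\varepsilon},\qquad|\alpha|K+|\beta|L\preceq\lambda^{-\varepsilon}N .\tag{3.3}$$
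Set $X=x(t)+i\alpha(t)$ and $\zeta=\xi(t)+i\beta(t)$.

**Step 2: entire coefficients.** Take a Gevrey cutoff $\psi$ at scale $R_-$ that equals $1$ within distance $R_-/4$ of the curve $x([s,t_1])$ and vanishes beyond distance $R_-/2$. On its support $\langle x\rangle\ge R_-/2$.

Let $B=\lambda^{1-3\varepsilon}/R\le K$. Replace each coefficient $f$ of $q$ and $a^\flat$ by $\tilde f=\chi(D/B)(\psi f)$. This defines $\tilde q$, $\tilde a=h+\tilde q$, $\tilde a^\flat$ and $\tilde P$.

The new coefficients are entire and have spectrum in the ball of radius $2B$. By (2.1),
$$|\partial_x^\gamma\tilde a_\nu(t,x)|\le C(C/R_-)^{|\gamma|}|\gamma|!^{\theta_0}\qquad(|\operatorname{Im}x|\le1/B).\tag{3.4}$$
The coefficients of $\tilde a^\flat$ satisfy the same bound with an extra factor $R_-^{-1}$. By (3.3), $|\alpha|\le1/B$.

By (2.2), the old and new coefficients and their first derivatives differ by at most $e^{-2n}$ within distance $R_-/4$ of the curve. In Step 3 we omit the resulting errors $O(\lambda^Ce^{-2n})$, which do not affect (3.5) or (3.6).

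**Step 3: conjugation.** Define $S$ by $S(s)=0$ and $\dot S=\zeta\cdot\dot X-\tilde a(t,X,\zeta)$. For $w(t,y)$ entire in $y$, put
$$\mathcal Tw(t,x)=e^{iS+i\zeta\cdot(x-X)}\,w(t,x-X).$$

Since $h$ is real, $\operatorname{Im}h(t,\zeta)=h_\xi\cdot\beta+O(\lambda^{p-3}|\beta|^3)$. Together with (3.3) and (3.4), this gives
$$\operatorname{Im}\tilde a(t,X,\zeta)=b+H_x\cdot\alpha+H_\xi\cdot\beta+O^*(\lambda^{p-1}\mu^2).$$
By the ray equations, $\operatorname{Im}\dot S=\frac d{dt}(\xi\cdot\alpha)-b+O^*(\lambda^{p-1}\mu^2)$. The error integrates to $O(1)$ by (3.3). Hence, for real $x$,
$$|e^{iS+i\zeta\cdot(x-X)}|\asymp e^{G(t)-\beta\cdot(x-x(t))}.\tag{3.5}$$

Direct differentiation gives $\tilde P\mathcal Tw=\mathcal T(D_t+Q(t,y,D_y))w$, where
$$Q=\tilde a(t,X+y,\zeta+\eta)-\tilde a(t,X,\zeta)+\dot\zeta\cdot y-\dot X\cdot\eta+\tilde a^\flat(t,X+y,\zeta+\eta).$$
Write $Q=h_2+E$, where $h_2$ is the real polynomial
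$$h_2(t,\eta)=h(t,\xi(t)+\eta)-h(t,\xi(t))-h_\xi(t,\xi(t))\cdot\eta.$$
We claim that, for real $y$ and all multi-indices $k$,
$$E=\sum_{|\gamma|\le2,\ |\nu|\le p}e_{\gamma\nu}(t,y)\Big(\frac yL\Big)^\gamma\Big(\frac\eta K\Big)^\nu,\qquad|\partial_y^ke_{\gamma\nu}|\le\frac{\lambda^{-\varepsilon}}{\ell}\Big(\frac C{R_-}\Big)^{|k|}|k|!^{\theta_0}.\tag{3.6}$$
The symbol $E$ is the sum of four contributions.

* The linear terms $(\tilde a_x(t,X,\zeta)+\dot\zeta)\cdot y+(\tilde a_\xi(t,X,\zeta)-\dot X)\cdot\eta$. By (3.2), both $\tilde a_x(t,X,\zeta)$ and $-\dot\zeta$ equal $a_x(t,z(t))+O^*(\Omega\mu)$. Both $\tilde a_\xi(t,X,\zeta)$ and $\dot X$ equal $a_\xi(t,z(t))+ih_{\xi\xi}\beta+O^*(\lambda^{p-2}\mu)$. The coefficients in (3.6) are thus $\preceq\Omega\mu L+\lambda^{p-2}\mu K\preceq\Omega\lambda^{-2\varepsilon}$.
* The polynomial $h(t,\zeta+\eta)-h(t,\zeta)-h_\xi(t,\zeta)\cdot\eta-h_2$. Its coefficients are $O(|\beta|\lambda^{p-1}(K/\lambda)^2)\preceq\Omega\lambda^{-6\varepsilon}$.
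* The second order Taylor remainder of $\tilde q$ at $(X,\zeta)$. In integral form, its coefficients are $O(\lambda^{p-1}(L/R_-+K/\lambda)^2)\preceq\Omega\lambda^{-4\varepsilon}$.
* The term $\tilde a^\flat$. Its coefficients are $O(\lambda^{p-2}/R_-)\preceq\Omega/\lambda$.

In the first two cases the coefficients do not depend on $y$. In the last two their derivatives are controlled by (3.4). Since $\Omega\ell\preceq1$, (3.6) follows.

**Step 4: solving the conjugated equation.** Consider words $W$ in the operators $y_j/L$, of weight $p$, and $D_j/K$, of weight $1$. Let $|w|_k$ be the maximum of $\|Ww\|$ over words of weight at most $k$, including the empty word. We need three estimates, for $k\le6pn$.

First, let $\phi_0(y)=e^{-i\xi_0\cdot y}\phi(x_0+y)$. In $W\phi_0$, each derivative falls either on $\phi_0$ or on one of at most $k$ factors $y_j/L$. Hence
$$|\phi_0|_k\le(1+k/(LK))^k\le2^k .$$

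Second, let $U(t,\tau)=\exp(-i\int_\tau^th_2(t',D)\,dt')$. This operator is unitary and commutes with $D$. Moreover $U^{-1}(y_j/L)U-y_j/L$ is a polynomial in $D/K$ of degree at most $p-1$. The sum of the moduli of its coefficients is at most
$$C(t-\tau)\lambda^{p-2}K/L=C(t-\tau)\lambda^{-\varepsilon}\Omega\le(t-\tau)/\ell.$$
Hence
$$|U(t,\tau)w|_k\le e^{k(t-\tau)/\ell}|w|_k .$$

Third, since $KR_-\gg n^{\theta_0}$,
$$\sum_j\binom kj\Big(\frac C{KR_-}\Big)^jj!^{\theta_0}\le\sum_j\Big(\frac{Ck^{\theta_0}}{KR_-}\Big)^j\le2 .$$
By Leibniz's rule and (3.6), for large $\lambda$ we obtain
$$|Ew|_k\le c_1\ell^{-1}|w|_{k+3p},\qquad c_1:=6^{-3p}/4 .$$

Now define
$$w_0(t)=U(t,s)\phi_0,\qquad w_{j+1}(t)=-i\int_s^tU(t,\tau)E(\tau)w_j(\tau)\,d\tau.$$
Since $t-s\le\ell$, induction gives
$$|w_j(t)|_k\le c_1^j\big(2e^{(t-s)/\ell}\big)^{k+3pj}\le6^k4^{-j}\qquad(k+3pj\le6pn).$$
Thus $w=\sum_{j=0}^nw_j$ satisfies
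$$(D_t+Q)w=Ew_n,\qquad\|Ew_n\|\le\lambda^Ce^{-n},\qquad\|w-w_0\|\le\tfrac13,\qquad|w|_k\le2\cdot6^k\quad(k\le2pn).$$

Apply Chebyshev's inequality with the $n$-th powers of $y_j/L$ and $D_j/K$. For a large constant $C_1$ it gives
$$\|\mathbf 1_{\{|y|\ge C_1L\}}f\|+\|\mathbf 1_{\{|\eta|\ge C_1K\}}(D)f\|\le\lambda^Ce^{-n}\tag{3.7}$$
for $f=Ew$, and for $f=Ww$ with $W$ of weight at most $3p$.

**Step 5: cutoffs.** Let $\chi_K=\chi(D/(C_1K))$ and $w^\sharp=\chi_Kw$. Commuting words past $1-\chi_K$ and using (3.7), we get $|w-w^\sharp|_{3p}\le\lambda^Ce^{-n}$. Hence
$$F:=(D_t+Q)w^\sharp=\chi_KEw_n+E(w^\sharp-w)+(1-\chi_K)Ew$$
has norm at most $\lambda^Ce^{-n}$.

The coefficients of $Q$ are sums of polynomials in $y$ and functions with spectrum in $|\eta|\le2B\le2K$. So $F$, like $w^\sharp$, has spectrum in $|\eta|\le CK$.

Put $\Lambda=C(|\alpha|K+|\beta|L)$ with $C$ large. By (3.3), any fixed multiple of $\Lambda$ is at most $\lambda^{-\varepsilon/2}N=o(n)$. Let $V(y)=w^\sharp(t,y-i\alpha)$. Plancherel's theorem gives
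$$\|F(t,\cdot-i\alpha)\|\le\lambda^Ce^{\Lambda-n},\qquad e^{-\Lambda}\|w^\sharp\|\le\|V\|\le e^{\Lambda}\|w^\sharp\|,\qquad \|V\|_{H^p}\le\lambda^Ce^\Lambda.\tag{3.8}$$

The function $V$ is the convolution of $w$ with the kernel of $e^{\alpha\cdot D}\chi_K$. By (2.1), this kernel has $L^1$ norm at most $Ce^\Lambda$. Its $L^1$ norm on $|y|\ge L$ is at most $e^{\Lambda-n}$, because $(KL)^{1/\theta_0}\gg n$. With (3.7) we obtain
$$\|\mathbf 1_{\{|y|\ge2C_1L\}}D^\gamma V\|\le\lambda^Ce^{\Lambda-n}\qquad(|\gamma|\le p).\tag{3.9}$$

Finally, set
$$\chi_L=\chi\Big(\frac{x-x(t)}{2C_1L}\Big),\qquad v=\chi_L\mathcal Tw^\sharp .$$
Note that $4C_1L\le R_-/4$. We have
$$Pv=\chi_L\mathcal TF+\chi_L(P-\tilde P)\mathcal Tw^\sharp+[P,\chi_L]\mathcal Tw^\sharp .$$
By (3.5), each term has norm at most $e^{G(t)-n+o(n)}$. We use (3.8) for the first, Step 2 and (3.8) for the second, and (3.9) for the third.

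With $y=x-x(t)$, the function $v$ is a scalar of modulus $\asymp e^{G(t)}$ times
$$e^{i\xi(t)\cdot y}\,(\chi_Le^{-\beta\cdot y})\,V(y).$$
The spectrum of $V$ lies in $|\eta|\le2C_1K=o(\lambda^{1-\varepsilon})$. By (2.1), the Fourier transform of the middle factor is bounded by $CL^d\exp(\Lambda-c(L|\eta|)^{1/\theta_0})$. Since $L\lambda^{1-\varepsilon}\gg n^{\theta_0}$, this gives the frequency bound and completes statement 2.

Statements 3 and 4 follow from (3.5), (3.8) and (3.9). Indeed, $\|w^\sharp\|\le2$, and $\|w^\sharp\|\ge1/2$ when $\|\phi\|=1$. At $t=s$ we have $v-\phi=\chi_Le^{i\xi_0\cdot y}(w^\sharp-w)$, which gives statement 1. ∎

## 4. Necessity

**Lemma 7.** *Assume $W_s(\rho_0,\rho)$ with $\rho_0>0$ and $\rho\ge0$. Consider a short arc over $[s,t_1]$ with frequencies in $[\lambda/2,2\lambda]$ and gain $G$. Let $1\le N\le n/6$. Suppose that all its subarcs have gain at most $N$, and that the reversed arc satisfies (3.1) for $P^\dagger$ with $N(t)=N$. Then*
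$$G\le\lambda^{-\varepsilon/2}N+\rho_0\,m(3\lambda)+C,$$
*where $C$ depends on $s$ only through the constant in $W_s$.*

*Proof.* Apply Proposition 6 to $P^\dagger$ and an atom of norm $1$, and reverse time. This gives $v$ on $[s,t_1]$ with
$$\|v(t_1)\|\le2,\qquad\|P^*v\|\le e^{-n/3},\qquad\|v(s)\|\ge c\exp(G-\lambda^{-\varepsilon/2}N).$$
The part of $v(s)$ at frequencies above $3\lambda$ has norm at most $1$. So there is $\phi$ with $\|\phi\|=1$, with spectrum in $|\xi|\le3\lambda$, and with $|\langle\phi,v(s)\rangle|\ge\|v(s)\|-1$.

The solution with $u(s)=\phi$ satisfies $\|u(t)\|\le Ce^{\rho_0m(3\lambda)}$. By (2.4),
$$\|v(s)\|-1\le|\langle u(t_1),v(t_1)\rangle|+\int_s^{t_1}|\langle u,P^*v\rangle|\,dt\le Ce^{\rho_0m(3\lambda)}.\qquad∎$$

**Proof of Theorem 1(a).** Suppose $\Gamma_\theta>4J\rho_0$. Gains are bounded on bounded sets of frequencies. Hence, for arbitrarily large $\lambda$, there is an arc of initial frequency $\lambda$ whose gain is at least
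$$M:=4J\rho_0m(\lambda).$$
We first select an arc near which no gain is much larger than $M$.

Let $\tau(r)$ be the infimum of the durations of arcs with initial frequency $r$ and gain at least $M$, with $\inf\emptyset=\infty$. Then $\tau(\lambda)\le T$, and $\tau(r)\ge c\lambda^{1-p}$ for $\lambda/2\le r\le2\lambda$.

Start with $r=\lambda$. Whenever some $r'$ satisfies $|r'-r|\le2\lambda^{1-\varepsilon}$ and $\tau(r')<\tau(r)/2$, replace $r$ by $r'$. The process stops after $O(\log\lambda)$ steps, at some $r=\lambda+o(\lambda)$.

Consider any arc of duration less than $\frac32\tau(r)$ whose frequency stays within $2\lambda^{1-\varepsilon}$ of $r$. Each of its three thirds has duration less than $\tau(r)/2$, and hence gain less than $M$. So the arc has gain at most $3M$.

Now choose an arc of initial frequency $r$, gain at least $M$ and duration less than $\frac32\tau(r)$. Its subarcs have gains at most $3M$. They also have gains at least $-6M$, since the complement of a subarc consists of at most two subarcs.

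By Lemma 5(c), some short subarc has gain at least $M/J$. Let $z$ be its endpoint. By (2.5), the upper bound $3M$ also applies, on subintervals of its time interval, to the rays that end in $\mathcal N(z)$. So the reversed subarc satisfies (3.1) with the plus sign and $N=9M=o(n)$. Lemma 7 gives
$$4\rho_0m(\lambda)=M/J\le9\lambda^{-\varepsilon/2}M+3\rho_0m(\lambda)+C.$$
This is false for large $\lambda$. Thus $\Gamma_\theta\le4J\rho_0$. ∎

This proof uses only the existence of solutions and their estimate. For time-independent coefficients, both pass from $s=0$ to every $s$ by translation. Together with part (b), this proves the last sentence of Theorem 1.

**Proof of Theorem 2.** Write $\lambda=\lambda_k$. After moving $x_k$ and decreasing $c$, we may assume that $|x|\ge c\lambda^{p-1}$ throughout the given region.

Consider the ray $z(t)$ with $z(0)=(x_k,\xi_k)$. By (2.5) we can decrease $t_0$, independently of $k$, so that this ray stays in the region during $[0,t_0]$, and so does every ray that meets $\mathcal N(z(t))$ at a time $t\le t_0$. The arc over $[0,t_0]$ is then short.

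Stop it when its gain equals $M=ct_0\lambda^{1/\theta}$. Its subarcs have gains in $[0,M]$, and the neighbouring arcs have nonnegative gains. So the reversed arc satisfies (3.1) with the minus sign and $N=M$.

If $W_0(\rho_0,\rho)$ holds, Lemma 7 gives $ct_0\le3\rho_0$ in the limit $k\to\infty$. This fails for small $\rho_0$. ∎

## 5. Sufficiency

Assume $\Gamma_\theta<\infty$, and put
$$M=\Gamma(2\lambda)+1\le(2\Gamma_\theta+o(1))m(\lambda)=o(n).$$
Fix $0<\vartheta\le1/10$. For $k=1,\dots,4$, let $\Pi_k$ be the Fourier projection to $\big||\xi|-\lambda\big|\le k\vartheta\lambda$.

### 5.1. Decomposition into atoms

The function $L(x)$ has Lipschitz constant at most $\lambda^{-2\varepsilon}$. The standard covering argument for slowly varying metrics [8, §1.4] gives balls $B_i=B(x_i,L(x_i))$ of bounded overlap whose concentric halves cover $\mathbb R^d$. Put
$$\chi_i=\chi\big(2(x-x_i)/L(x_i)\big),\qquad g_i=\chi_i\prod_{j<i}(1-\chi_j).$$
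Then $\sum g_i=1$, and for $1\le|\gamma|\le6pn$,
$$|\partial^\gamma g_i|\le(C|\gamma|^{\theta_0}/L(x_i))^{|\gamma|}\le(K(x_i)/2)^{|\gamma|}.$$
Any ball of radius $C\lambda^{p-1}$ meets at most $\lambda^{C}$ of the $B_i$.

**Lemma 8.** *Let $f\in L^2$ have spectrum in a closed set $\Sigma\subset\{|\xi|\le2\lambda\}$. There are at most $\lambda^C$ points $\xi_j\in\Sigma$, and atoms $\phi_{ij}$ at $(x_i,\xi_j)$, such that*
$$g_if=\sum_jc_{ij}\phi_{ij},\qquad\sum_{i,j}|c_{ij}|^2\le C\|f\|^2.$$

*Proof.* Let $K_0=\min K\ge\lambda^{-p}$. Partition $\Sigma$ into at most $\lambda^C$ sets $\Sigma_j$ of diameter at most $K_0/4$, and choose $\xi_j\in\Sigma_j$. Put $f_j=\mathbf 1_{\Sigma_j}(D)f$ and
$$c_{ij}=\sup_\gamma\,(2/K_0)^{|\gamma|}\|(D-\xi_j)^\gamma f_j\|_{L^2(B_i)}.$$
By Leibniz's rule, $g_if_j$ is $c_{ij}$ times an atom. By bounded overlap,
$$\sum_ic_{ij}^2\le C\sum_\gamma4^{-|\gamma|}\|f_j\|^2\le C\|f_j\|^2.\qquad∎$$

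### 5.2. Approximate solutions up to time $T$

**Lemma 9.** *Let $s\in[0,T)$, and let $\phi$ be an atom at $(x_0,\xi_0)$ with $\big||\xi_0|-\lambda\big|\le\vartheta\lambda$. There is a continuous, piecewise $C^1$ map $v:[s,T]\to\mathcal S$, supported in $|x-x_0|\le C\lambda^{p-1}$, such that*
$$v(s)=\phi,\qquad\|v(t)\|_{H^p}\le\lambda^Ce^{JM},\qquad\|Pv(t)\|+\|(1-\Pi_2)v(t)\|_{H^p}\le e^{-n/3}.$$

*Proof.* Follow the ray until the first time $t_1$ at which $t_1=T$, or $G(t_1)=-n$, or the arc is full. By the definition of $M$, (3.1) holds with the plus sign and $N(t)=M-G(t)\in[1,2n]$. Proposition 6 gives $v_0$ on $[s,t_1]$ with $\|v_0\|\le Ce^M$ and with errors at most $e^{M-n/2}$.

If $t_1<T$, we approximate $v_0(t_1)$ by a finite combination $\varphi$ of atoms, as follows.

* If $G(t_1)=-n$, then $\|v_0(t_1)\|_{H^p}\le e^{-n/2}$ by statements 2 and 3. We take $\varphi=0$.
* Otherwise the arc is full. Let $f$ be the Fourier restriction of $v_0(t_1)$ to $|\xi-\xi(t_1)|\le\lambda^{1-\varepsilon}$. We take $\varphi=\sum g_if$, summed over those $i$ for which $B_i$ meets $\operatorname{supp}v_0(t_1)$. Then $v_0(t_1)-\varphi=\sum g_i(v_0(t_1)-f)$.

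In both cases, statement 2 and Lemma 8 give
$$\|v_0(t_1)-\varphi\|_{H^p}\le\lambda^Ce^{M-n/2},\qquad\varphi=\sum c_{ij}\phi_{ij},\qquad\sum|c_{ij}|\le\lambda^Ce^M .$$
The centres of these atoms lie in $\mathcal N(z(t_1))$, because $L\le\lambda^{-2\varepsilon}R$ and the arc is short.

Repeat the construction for each $\phi_{ij}$, starting at time $t_1$, and call the result $v_{ij}$. Successive full arcs form a chain. By Lemma 5(c), the recursion has depth at most $J$, and all frequency centres remain $\xi_0+o(\lambda)$. Put
$$v_0(t)=v_0(t_1)-\varphi+\sum c_{ij}v_{ij}(t)\quad(t>t_1),\qquad v=v_0+\phi-v_0(s).$$

A time-independent correction contributes at most a constant times its $H^p$ norm to $\|Pv\|$. Each level of the recursion multiplies the bounds by at most $\lambda^Ce^M$. The total error is therefore at most $\lambda^Ce^{JM-n/2}\le e^{-n/3}$. The support statement follows from (2.5). ∎

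**Lemma 10.** *Fix $\rho_0>0$. For large $\lambda$, every $s\in[0,T)$ and every $f=\Pi_1f\in L^2$, there is a Lipschitz map $v=\Pi_4v:[s,T]\to L^2$ with $v(s)=f$ and*
$$\|v(t)\|\le\lambda^Ce^{JM}\|f\|,\qquad\|Pv(t)\|_{\rho_0}\le e^{-n/5}\|f\|\quad\text{for a.e. }t.$$
*The exponent $C$ does not depend on $\rho_0$.*

*Proof.* Write $f=\sum c_{ij}\phi_{ij}$ by Lemma 8. Let $v_{ij}$ be given by Lemma 9, and put $v'=\sum c_{ij}v_{ij}$. Each point lies within distance $1$ of at most $\lambda^C$ of the supports. So the series converges in $C([s,T];H^p)$, its time derivative converges in $L^\infty([s,T];L^2)$, and
$$\|v'\|_{H^p}\le\lambda^Ce^{JM}\|f\|,\qquad\|Pv'\|\le e^{-n/4}\|f\|.$$

Let $\Psi=\psi(D/\lambda)$, where $0\le\psi\le1$ is a fixed Gevrey-$\theta_0$ function chosen so that $\Psi\Pi_2=\Pi_2$ and $\Pi_3\Psi=\Psi$. Truncating the kernel of $\Psi$ to the unit ball changes $\Psi$ by at most $e^{-n}$ in operator norm on $H^p$. The overlap argument applies to the truncated operator, and gives
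$$\|(1-\Psi)v'\|_{H^p}\le e^{-n/4}\|f\|.$$

Set $v=\Pi_4v'$. Then
$$Pv=\Pi_4Pv'+[A,\Pi_4](1-\Psi)v'+(1-\Pi_4)A\Psi v'.$$
By (2.3), the first two terms have $\mathcal H_{\rho_0}$ norm at most $e^{O(m(\lambda))-n/4}\|f\|$. In the third term the frequencies are separated by $\vartheta\lambda$, so (2.3) gives
$$\|(1-\Pi_4)A\Pi_3\|_{L^2\to\mathcal H_{\rho_0}}\le C\exp(-c\lambda^{1/\theta_0})\le e^{-n}.\qquad∎$$

### 5.3. Proof of Theorem 1(b)

Take $C_*\ge4J$. If $\theta<\infty$, choose $\rho_1$ with $\rho<\rho_1<\rho_0-2J\Gamma_\theta$. If $\theta=\infty$, put $\rho_1=\rho+2p$.

**An a priori estimate.** Let $w\in C^1([s,T];L^2)$ satisfy $P^*w\in C([s,T];L^2)$ and $w(T)=0$. Apply (2.4) to $w$ and the functions of Lemma 10 that start at time $t$. Taking the supremum over $f$ gives
$$\|\Pi_1w(t)\|_{-\rho_0}\le k_\lambda\int_t^T\|P^*w\|_{-\rho_1}\,d\tau+e^{-n/5}\int_t^T\|w\|_{-\rho_0}\,d\tau,$$
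where
$$k_\lambda=\lambda^C\exp\big(JM+\rho_1m((1+4\vartheta)\lambda)-\rho_0m((1-\vartheta)\lambda)\big).$$
We can arrange that $k_\lambda\le\lambda^{-1}$ for large $\lambda$. For $\theta<\infty$, choose $\vartheta$ small. For $\theta=\infty$, take $\vartheta=1/10$ and $C_*$ large enough.

Sum the inequality over $\lambda=\lambda_1(1+\vartheta)^j$, $j\ge0$, with $\lambda_1$ large. It remains to treat the projection $\Pi_0$ to $|\xi|\le\lambda_1$. For this we integrate $\partial_tw=iP^*w-iA^*w$, and use that $\Pi_0A^*:\mathcal H_{-\rho_0}\to L^2$ is bounded by (2.3). Altogether,
$$\|w(t)\|_{-\rho_0}\le C\int_t^T\big(\|P^*w\|_{-\rho_1}+\|w\|_{-\rho_0}\big)\,d\tau .$$
By Gronwall's inequality,
$$\sup_{s\le t\le T}\|w(t)\|_{-\rho_0}\le C\int_s^T\|P^*w\|_{-\rho_1}\,d\tau,\tag{5.1}$$
with $C$ independent of $s$.

**Existence.** Let $\phi\in\mathcal H_{\rho_0}$. For $w\in C^1([s,T];\mathcal S)$ with $w(T)=0$, consider the map $P^*w\mapsto\langle\phi,w(s)\rangle$. By (5.1), it is well defined and bounded for the norm of $L^2([s,T];\mathcal H_{-\rho_1})$.

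The Hahn–Banach theorem gives $u\in L^2([s,T];\mathcal H_{\rho_1})$, of norm at most $C\|\phi\|_{\rho_0}$, such that
$$i\int_s^T\langle u,P^*w\rangle\,dt=\langle\phi,w(s)\rangle$$
for all such $w$. Thus $u(t)=\phi-i\int_s^tAu\,d\tau$. The mapping properties in §2.2, used twice, give $u\in C^1([s,T];\mathcal H_\rho)$ and $\|u(t)\|_\rho\le C\|\phi\|_{\rho_0}$, uniformly in $s$.

**Uniqueness.** By §2.3 and (2.5), the function $\Gamma$ associated with $P^\dagger$ is at most $\Gamma(2\lambda)+C$. Hence (5.1) holds for $P^\dagger$, with suitable indices.

Let $u\in C^1([s,T];L^2)$ satisfy $Pu=0$ and $u(s)=0$. Then $\partial_tu(s)=0$, so the extension of $u$ by zero to $[0,T]$ is $C^1$. The function $w(t)=u(T-t)$ satisfies $(P^\dagger)^*w=0$ and $w(T)=0$. Therefore $w=0$. ∎

## 6. Proofs of the corollaries

**Corollary 3.** (a) Suppose $\Xi\ge1/\theta$. Take $\xi_k=k$ and $x_k=\pm2k^{p-1}$, with the sign of the half-line in (1.1). For $|x-x_k|\le k^{p-1}$, $|\xi-k|\le k/2$ and $k$ large,
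$$b\ge c\sum_jk^{j-(p-1)\sigma_j}-C\ge c'k^{1/\theta}.$$
By Theorem 2, the problem is not well-posed.

(b) Put $s_j=(j-1/\theta)/(p-1)\in(0,1)$. Let $\varphi_j(r)$ be the supremum of $|\operatorname{Im}a_\nu(t,x)|$ over all $t$, $|\nu|=j$ and $|x|\ge r$. Then $\varphi_j$ is bounded, nonincreasing and $o(r^{-s_j})$.

By (2.5) and the substitution $y=e\cdot x(t)$, an arc of initial frequency $\lambda$ has gain at most
$$C+C\sum_{j=1}^{p-1}\lambda^{j-p+1}\int_0^{C\lambda^{p-1}}\varphi_j(y)\,dy=o(\lambda^{1/\theta}).$$
So Theorem 1 applies. For the last assertion, note that $\Xi<1/\theta$ means $\sigma_j>s_j$ for all $j$. ∎

**Corollary 4.** By (2.5), a ray starting at $(x_0,\xi_0)$ with $|\xi_0|=\lambda$ stays within $C\log\lambda$ of $(x_0+2(t-s)\xi_0,\xi_0)$. By (H2) and Peetre's inequality, the values of $b$ on these two curves differ by at most
$$C\log\lambda+C\lambda(\log\lambda)^2\langle x(t)\rangle^{-1}.$$
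This integrates to $O(\log^3\lambda)$. Reversing a segment changes the sign of the integral that defines $I$. Hence
$$\Gamma(\lambda)=\tfrac12\sup_{r\le2T\lambda}I(r)+O(\log^3\lambda).$$
The coefficients do not depend on $t$, so the result follows from Theorem 1. ∎
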